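\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{A Short Proof of Gr\"unbaum's Lower Bound for general polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xue's theorem, conjectured by Gr\"unbaum in 1967, bounds the number of $k$-faces of a $d$-polytope with $d+s\leq 2d$ vertices from below by
\[\phi_k(d+s,d)=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.\]
We give a short proof of this bound and of Xue's description of the extremal polytopes. Both come from an induction that deletes one vertex at a time.
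\end{abstract}

\section{Introduction}

This paper gives a short proof of the lower bound theorem for $d$-polytopes with at most $2d$ vertices, including its equality case.

The largest possible number of $k$-faces of a $d$-polytope with $n$ vertices was found by McMullen \cite{McM} in 1970. Soon afterwards Barnette \cite{Bar71,Bar73} found the smallest possible number for simplicial polytopes. For general polytopes with $d+s\leq 2d$ vertices, Gr\"unbaum \cite[\S 10.2]{Gru} proposed that the minimum is
\[\phi_k(d+s,d)=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1},\]
and confirmed this for $s\leq 4$. Pineda-Villavicencio, Ugon and Yost \cite{PUY} settled the cases $k=1$ and $k\geq 0.62d$. In 2020, Xue \cite{Xue} proved the whole conjecture and determined the minimizers. Her argument rests on an estimate for the number of faces that meet a prescribed set of vertices. The same estimate underlies the later extensions to lattices \cite{Xue2}, to polytopes with at least $d+3$ facets \cite{PWY}, and to polytopes with more vertices \cite{PY,Xue2,PW}.

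We reprove both of Xue's theorems. Below, $T^{d,d-s}_1$ denotes a $(d-s)$-fold pyramid over a bipyramid over an $(s-1)$-simplex.

\smallskip\noindent{\bf Theorem \ref{thm:inequality}} {\em If $1\leq s\leq d$, then every $d$-polytope $P$ with $d+s$ vertices satisfies $f_k(P)\geq\phi_k(d+s,d)$ for all $k\geq 0$.}

\smallskip\noindent{\bf Theorem \ref{thm:equality}} {\em If $2\leq s\leq d$ and $1\leq k\leq d-2$, then, up to combinatorial equivalence, the dual of $T^{d,d-s}_1$ is the only $d$-polytope with $d+s$ vertices and exactly $\phi_k(d+s,d)$ faces of dimension $k$.}

\smallskip
Our starting point is that $\phi_k(d+s,d)$ counts the $k$-faces of two simplices, of dimensions $d$ and $d-1$, glued along a $(d-s)$-face. This suggests stating the bound for complexes and letting the two dimensions vary independently. Deleting a suitable vertex then lowers one of them by $1$, and the inductive step is Pascal's rule. No estimate for sets of vertices and no comparison of binomial sums is needed.

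The same induction shows that equality for $k$ forces equality for $k+1$. So the dual of a minimizer has $d+2$ vertices and a missing edge, and this identifies it. That argument replaces the analysis of facet sizes and simple vertices in \cite[\S 4]{Xue}. It also avoids the results quoted there: Barnette's theorem, and the classification and face numbers of polytopes with $d+2$ vertices.

Several ideas are retained from \cite{Xue}. Case 1 of Proposition \ref{prop:key} is a one-vertex version of the construction behind Xue's estimate, and the vertex in Case 2 plays the role of her facet that misses at least two vertices. She too treats equality by showing that there are $d+2$ facets and then dualizing. In graph theory, two overlapping cliques occur similarly in the minimizers of the number of edges when each vertex must lie in a clique of given size; see Chakraborti and Loh \cite{CL}.

\section{Background and Preliminaries}

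Our terminology follows \cite{Gru,Zie}; a polytope counts as a face of itself. A {\bf complex} is a collection $K$ of faces of some polytope $Q$ that is closed under taking faces. Its dimension is the largest dimension of its faces, and $f_k(K)$ is the number of its $k$-faces. We identify a polytope with the complex of all its faces. A face of $K$ is {\bf proper} if it misses some vertex of $K$. If a face $A$ of $K$ is not proper, then $K=A$.

Let $v$ be a vertex of $K$. The {\bf deletion} $K\setminus v$ consists of the faces of $K$ that miss $v$. The {\bf vertex figure} is $K/v=\{G\cap H: v\in G\in K\}$, where $H$ is a hyperplane strictly separating $v$ from the other vertices of $Q$. The map $G\mapsto G\cap H$ is an order isomorphism from the faces of $Q$ containing $v$ to the faces of $Q\cap H$, and it lowers dimension by one \cite[Proposition 2.4]{Zie}. Hence $K/v$ is a complex, and
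\begin{equation}\label{eq:split}
f_k(K)=f_k(K\setminus v)+f_{k-1}(K/v)\qquad (k\geq 1).
\end{equation}

In a polytope of positive dimension, each vertex is the intersection of the facets containing it \cite[Theorem 2.7]{Zie}. Applying this repeatedly gives the following.
\begin{itemize}
\item[$(*)$] If $w$ is a vertex of a polytope $G$, $v\neq w$ is any point, and $0\leq j<\dim G$, then some $j$-face of $G$ contains $w$ and misses $v$.
\end{itemize}

\section{The proof of the inequality}

For nonnegative integers $a,b,c$, put
\[\psi_k(a,b,c)=\binom{a+1}{k+1}+\binom{b+1}{k+1}-\binom{c+1}{k+1},\]
so that $\phi_k(d+s,d)=\psi_k(d,d-1,d-s)$. Given a family of inequalities indexed by $k$, we say that {\bf equality persists} if equality for $k$ always implies equality for $k+1$. If equality persists in two families, then it persists in their sum, since a sum of inequalities is tight exactly when both summands are.

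The inequality in the following lemma is classical, and we give its usual proof (compare \cite[\S 3]{Xue2}), keeping track of equality.

\begin{lemma}\label{lem:simplex}
If a complex $K$ has an $e$-face, where $e\geq 0$, then $f_k(K)\geq\binom{e+1}{k+1}$ for all $k\geq 0$, and equality persists.
\end{lemma}

\begin{proof}
The complex has at least $e+1$ vertices, and if it has exactly $e+1$, it is an $e$-simplex. This settles $k=0$. For $k\geq 1$ we use induction on $e$. If $e=0$, the bound is $0$, and a complex without $k$-faces has no $(k+1)$-faces. If $e\geq 1$, let $v$ be a vertex of an $e$-face. Both $K\setminus v$ and $K/v$ have an $(e-1)$-face, so \eqref{eq:split} gives $f_k(K)\geq\binom{e}{k+1}+\binom{e}{k}=\binom{e+1}{k+1}$. Equality persists in both summands, hence in the sum.
\end{proof}

We now apply the same recursion with two simplices in place of one.

\begin{proposition}\label{prop:key}
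Let $a,b,c$ be nonnegative integers. Let $K$ be an $a$-dimensional complex with $a+b+1-c$ vertices, each of which lies in a proper $b$-face of $K$. Then $f_k(K)\geq\psi_k(a,b,c)$ for all $k\geq 1$, and equality persists.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Let $A$ be an $a$-face of $K$. If $K$ has only $a+1$ vertices, then $b=c$ and $K$ is an $a$-simplex, so equality holds for all $k$. Assume that $K$ has at least $a+2$ vertices. Then $a\geq b>c\geq 0$.

\smallskip\noindent{\em Case 1: some vertex $v$ of $K$ lies outside $A$.} The complex $K\setminus v$ contains $A$, so it has dimension $a$. By $(*)$, each of its vertices lies in one of its $(b-1)$-faces. These faces are proper, since their dimension is too small for them to contain $A$. Thus $K\setminus v$ satisfies the hypothesis for $(a,b-1,c)$. Since $v$ lies in a $b$-face, $K/v$ has a $(b-1)$-face. By \eqref{eq:split} and Lemma \ref{lem:simplex},
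\[f_k(K)\geq\psi_k(a,b-1,c)+\binom{b}{k}=\psi_k(a,b,c).\]

\noindent{\em Case 2: $K=A$.} Here $b<a$, because $A$ has a proper $b$-face. Choose $a+1$ affinely independent vertices of $A$, and let $v$ be any other vertex. By $(*)$, the complex $K\setminus v$ has dimension $a-1$, and each of its vertices lies in one of its $b$-faces. These faces are proper, since none of them can contain all the chosen vertices. Thus $K\setminus v$ satisfies the hypothesis for $(a-1,b,c)$. Since $K/v$ has an $(a-1)$-face, \eqref{eq:split} and Lemma \ref{lem:simplex} give
\[f_k(K)\geq\psi_k(a-1,b,c)+\binom{a}{k}=\psi_k(a,b,c).\]

In either case, equality persists in both summands, hence in the sum.
\end{proof}

Gr\"unbaum's bound is a special case.

\begin{theorem}[Xue]\label{thm:inequality}
If $1\leq s\leq d$, then every $d$-polytope $P$ with $d+s$ vertices satisfies $f_k(P)\geq\phi_k(d+s,d)$ for all $k\geq 0$.
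\end{theorem}

\begin{proof}
For $k=0$ both sides equal $d+s$. For $k\geq 1$, note that every vertex of $P$ lies in a facet, and apply Proposition \ref{prop:key} with $(a,b,c)=(d,d-1,d-s)$.
\end{proof}

\section{Treatment of equality}

It remains to identify the minimizers, for which we need three standard constructions \cite[Chapters 3 and 4]{Gru}. A {\bf pyramid} over a polytope $T$ is the convex hull of $T$ and a point outside $\aff T$. A {\bf bipyramid} over $T$ is $\conv(T\cup\{x,y\})$, where $x,y\notin\aff T$ and the open segment $(x,y)$ meets the relative interior of $T$. The {\bf dual} $P^*$ of a $d$-polytope $P$ has the opposite face lattice, so $f_j(P^*)=f_{d-1-j}(P)$.

For $2\leq t\leq d$, we follow Gr\"unbaum in writing $T^{d,d-t}_1$ for the combinatorial type obtained from a bipyramid over a $(t-1)$-simplex by taking a pyramid $d-t$ times. The bipyramid has $2t$ facets and each pyramid adds one, so $T^{d,d-t}_1$ has $d+t$ facets.

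\begin{theorem}[Xue]\label{thm:equality}
If $2\leq s\leq d$ and $1\leq k\leq d-2$, then, up to combinatorial equivalence, $(T^{d,d-s}_1)^*$ is the only $d$-polytope $P$ with $d+s$ vertices and $f_k(P)=\phi_k(d+s,d)$.
\end{theorem}

Let us first check that $(T^{d,d-s}_1)^*$ attains the bound. It is a $(d-s)$-fold pyramid over a prism over an $(s-1)$-simplex. The prism has $2s$ vertices and, for $j\geq 1$, it has $2\binom{s}{j+1}+\binom{s}{j}=\phi_j(2s,s)$ faces of dimension $j$. This is the case $d=s$. Taking a pyramid adds one vertex and replaces $f_j$ by $f_j+f_{j-1}$ for $j\geq 1$. By Pascal's rule, increasing $d$ by one has the same effect on $\phi_j(d+s,d)$.

Uniqueness rests on the persistence of equality.

\begin{corollary}[of Proposition \ref{prop:key}]\label{cor:dual}
Let $P$ be a $d$-polytope with $d+s$ vertices and $f_k(P)=\phi_k(d+s,d)$, where $2\leq s\leq d$ and $1\leq k\leq d-2$. Then $P^*$ has $d+2$ vertices, two of which are not joined by an edge.
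\end{corollary}

\begin{proof}
Equality persists from $k$ to $d-2$ and $d-1$. Therefore
\begin{align*}
f_0(P^*)&=\phi_{d-1}(d+s,d)=d+2,\\
f_1(P^*)&=\phi_{d-2}(d+s,d)\leq\binom{d+1}{2}+d<\binom{d+2}{2}.\qedhere
\end{align*}
\end{proof}

We finish with a simple instance of the Radon partition argument for polytopes with $d+2$ vertices (compare \cite[\S 6.1]{Gru}).

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Suppose that $P$ attains the bound. By Corollary \ref{cor:dual}, the vertices of $P^*\subset\R^d$ consist of two nonadjacent vertices $x,y$ and a set $Z$ of $d$ others. The midpoint of $[x,y]$ lies in the relative interior of a face, so it is a convex combination, with positive coefficients, of all the vertices of that face. Since $[x,y]$ is not an edge, at least one of these vertices is in $Z$. Moving the terms in $x$ and $y$ to one side and rescaling, we obtain a point $p\in\conv Z$ on the line through $x$ and $y$. As $x$ and $y$ are vertices, $p$ lies strictly between them.

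It follows that $y\in\aff(Z\cup\{x\})$. So the $d+1$ points of $Z\cup\{x\}$ affinely span $\R^d$, and hence are affinely independent. Let $T$ be the face of the simplex $\conv Z$ that has $p$ in its relative interior, and let $t$ be its number of vertices. Here $t\geq 2$, because $p$ is not a vertex of $P^*$. Then $\conv(T\cup\{x,y\})$ is a bipyramid over the $(t-1)$-simplex $T$. Adding the other $d-t$ points of $Z$ one at a time raises the dimension at each step, so $P^*=T^{d,d-t}_1$. This polytope has $d+t$ facets, while $P$ has $d+s$ vertices. Hence $t=s$.
\end{proof}

\begin{remark}
As Xue notes, uniqueness can fail for $k=d-1$. In that case equality gives $d+2$ vertices in the dual but need not give a missing edge. For example, take $d=s=5$. A prism over a $4$-simplex and a pyramid over the product of two triangles both have $10$ vertices and $7$ facets.
\end{remark}

\end{document}
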